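\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Derivations and global rigidity on surfaces]{Derivations and global rigidity of frameworks on cylinders and ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2014, Jackson and Nixon proved that a stress matrix of maximum rank certifies the global rigidity of a generic framework on a generic family of concentric cylinders or ellipsoids. We give a short, self-contained proof of their theorem. Applying a derivation to the constraint equations shows that an equivalent framework has the same equilibrium stresses, and comparing three coefficients then shows that it is congruent. The only tools are linear algebra and the minimal polynomial of an algebraic element.
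\end{abstract}

\maketitle

\section{Introduction}

A \emph{framework} $(G,p)$ in $\bR^d$ consists of a finite simple graph $G=(V,E)$ and a map $p:V\to\bR^d$. It is \emph{globally rigid} if the lengths of its edges determine the distances between all pairs of its vertices. We call a point of $\bR^N$, or a framework, \emph{generic} if its coordinates are algebraically independent over $\bQ$. For generic frameworks, global rigidity can be certified by the rank of a single matrix.

\begin{thm}[Connelly \cite{C}]\label{thm:connelly}
If a generic framework in $\bR^d$ on $n\geq d+2$ vertices has an equilibrium stress matrix of rank $n-d-1$, then it is globally rigid.
\end{thm}

Jackson and Nixon \cite[Theorem 5.2]{JN} obtained the corresponding result for frameworks in $\bR^3$ whose vertices are confined to a generic family of concentric cylinders or ellipsoids. They later treated a single cylinder \cite[Theorem 8.2]{JN2}, in the course of characterising generic global rigidity on that surface.

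The proof in \cite{JN} follows Connelly's plan, which has two steps. The first shows that the stresses of $(G,p)$ are also stresses of any equivalent framework $(G,q)$. It rests on \cite[Proposition 3.3]{C}, which uses semi-algebraic geometry to construct a constraint-preserving diffeomorphism between neighbourhoods of $p$ and $q$. The shortest alternative known to us identifies stresses with normal vectors to the variety of possible measurements; see Gortler, Healy and Thurston \cite[Lemma 2.21]{GHT} and Garamv\"olgyi \cite[Section 2]{Ga} for frameworks without surface constraints. That identification depends on generic smoothness, the algebraic form of Sard's theorem. The second step uses the rank hypothesis to write $q$ as an affine image of $p$, and then shows that the affine map is an isometry. In \cite[Lemma 4.8]{JN} this is done, for at least five vertices, by moving both frameworks to a standard position and counting transcendence degrees with the help of a lemma from \cite{JMN}.

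We keep this plan, together with the rigidity map and the kernel computation of \cite{JN}, and replace the main argument in each step. The first step becomes the calculation
\[
dF_p\,Dp=D(F(p))=D(F(q))=dF_q\,Dq,
\]
where $F$ is the rigidity map and $D$ is a derivation for which the vector $Dp$ can be chosen freely. No variety, semi-algebraic set or form of Sard's theorem is needed. In the second step, the surface equations at three vertices form a nonsingular linear system. This removes the standard positions, the transcendence degrees and the need for five vertices.

The fact about derivations that we use is classical, see \cite[Chapter VIII, \S5]{L}, and we include its proof. The idea of linearising algebraic relations by derivations is also classical: it underlies generic smoothness, and Ingleton \cite{I} used it to represent algebraic matroids in characteristic zero. We are not aware of an earlier use of it to compare equivalent frameworks directly. Our second step is a relative of Connelly's `conic at infinity' argument \cite{C}, with vertex positions in place of edge directions.

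The paper is arranged as follows. Section \ref{sec:def} contains the definitions. Section \ref{sec:der} compares the Jacobian matrices of a polynomial map at two points of a generic fibre. The theorem of Jackson and Nixon is proved in Section \ref{sec:main} as Theorem \ref{thm:main}. Our statement differs from theirs only in excluding two isolated vertices on cylinders, a degenerate case in which the conclusion is false, as we explain in Section \ref{sec:closing}.

\section{Frameworks and stresses on surfaces}\label{sec:def}

The notions in this section are those of \cite{JN}. Let $V=\{v_1,\dots,v_n\}$ and $m=|E|$. We write $p_i=p(v_i)$ and regard $p:V\to\bR^3$ as a point of $\bR^{3n}$. Fix rational numbers $1<\alpha<\beta$. The symbol $S$ stands for either $\Y$ (cylinders) or $\E$ (ellipsoids), and we put
\[
(\kappa_1,\kappa_2,\kappa_3)=
\begin{cases}(1,1,0)&\text{if }S=\Y,\\ (1,\alpha,\beta)&\text{if }S=\E,\end{cases}
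\qquad
\mu=\begin{cases}6&\text{if }S=\Y,\\ 3&\text{if }S=\E.\end{cases}
\]
Let $B=\diag(\kappa_1,\kappa_2,\kappa_3)$ and $k(u)=u^TBu$ for $u\in\bR^3$.

A generic $p\in\bR^{3n}$ induces the family $S^p$ of concentric surfaces $S_i=\{u\in\bR^3:k(u)=k(p_i)\}$. A framework $(G,q)$ is \emph{on $S^p$} if $q_i\in S_i$ for each $i$. It is \emph{equivalent} to $(G,p)$ if $\|q_i-q_j\|=\|p_i-p_j\|$ whenever $v_iv_j\in E$, and \emph{congruent} to $(G,p)$ if this holds for all $i,j$. We call $(G,p)$ \emph{globally rigid on $S^p$} if, for frameworks on $S^p$, equivalence to $(G,p)$ implies congruence.

The \emph{rigidity map} $F:\bR^{3n}\to\bR^{m+n}$ is the polynomial map, with rational coefficients, given by
\[
F(q)=\Big(\big(\|q_i-q_j\|^2\big)_{v_iv_j\in E},\ \big(k(q_i)\big)_{1\leq i\leq n}\Big).
\]
Thus $F(q)=F(p)$ exactly when $(G,q)$ is on $S^p$ and equivalent to $(G,p)$. We write $dF_q$ for the Jacobian matrix of $F$ at $q$.

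A row vector $(\omega,\lambda)\in\bR^m\times\bR^n$ is an \emph{equilibrium stress} for $(G,q)$ if
\begin{equation}\label{eq:stress}
\sum_{j=1}^n\omega_{ij}(q_i-q_j)+\lambda_iBq_i=0\qquad(1\leq i\leq n),
\end{equation}
where $\omega_{ij}=\omega_{ji}$ is the entry of $\omega$ on $v_iv_j$, taken to be zero if $v_iv_j\notin E$. The left side of (\ref{eq:stress}) is half the gradient of $(\omega,\lambda)\cdot F(q)$ with respect to $q_i$, so (\ref{eq:stress}) says that $(\omega,\lambda)\,dF_q=0$.

Let $\Omega$ be the $n\times n$ matrix with $\Omega_{ij}=-\omega_{ij}$ for $i\neq j$ and $\Omega_{ii}=\sum_j\omega_{ij}$, and let $\Lambda=\diag(\lambda_1,\dots,\lambda_n)$. Then $\Omega\one=0$, where $\one$ is the all-ones vector. The \emph{stress matrix} is the $3n\times3n$ block diagonal matrix
\[
\Omega_S(\omega,\lambda)=\diag(\Omega+\kappa_1\Lambda,\ \Omega+\kappa_2\Lambda,\ \Omega+\kappa_3\Lambda).
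\]
The \emph{coordinate vectors} of $q$ are the three vectors in $\bR^n$ which list the first, second and third coordinates of $q_1,\dots,q_n$. Read one coordinate at a time, (\ref{eq:stress}) says that these vectors lie in the kernels of the first, second and third blocks, respectively.

\section{Derivations and Jacobian matrices}\label{sec:der}

Let $\bK$ be a ring with $\bQ\subseteq\bK\subseteq\bR$. A \emph{derivation} on $\bK$ is a $\bQ$-linear map $D:\bK\to\bR$ such that $D(st)=sD(t)+tD(s)$ for all $s,t\in\bK$. In particular $D(1)=0$. We apply $D$ to vectors entry by entry. The product rule, applied to each monomial, gives the chain rule
\begin{equation}\label{eq:chain}
D(f(w))=df_w\,Dw\qquad(w\in\bK^N)
\end{equation}
for every polynomial map $f:\bR^N\to\bR^M$ with rational coefficients.

\begin{lem}\label{lem:extend}
Let $D$ be a derivation on a subfield $\bK$ of $\bR$, and let $t\in\bR$. Then $D$ extends to a derivation on $\bK(t)$. If $t$ is transcendental over $\bK$, then $D(t)$ may be chosen to be any real number.
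\end{lem}

\begin{proof}
Given $u\in\bR$, define a $\bQ$-linear map $\delta:\bK[X]\to\bR$ by
\[
\delta(g)=\sum_iD(c_i)t^i+g'(t)u\qquad\text{for }g=\sum_ic_iX^i.
\]
Checking on monomials, we see that $\delta(gh)=g(t)\delta(h)+h(t)\delta(g)$.

We want $g(t)=0$ to imply $\delta(g)=0$. If $t$ is transcendental, this holds for every $u$. Otherwise, let $h$ be the minimal polynomial of $t$. Since $h'$ is nonzero and has smaller degree, $h'(t)\neq0$, so we can choose $u$ to make $\delta(h)=0$. Then $\delta$ vanishes on every multiple of $h$, as required.

Hence $D(g(t))=\delta(g)$ is a well defined derivation on $\bK[t]$, which extends the given one and has $D(t)=u$. The quotient rule $D(r/s)=(sD(r)-rD(s))/s^2$ extends it to $\bK(t)$; this expression is unchanged when $r$ and $s$ are multiplied by a common nonzero factor.
\end{proof}

We can now give a direct proof of the first-order consequence of \cite[Proposition 3.3]{C}.

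\begin{prop}\label{prop:columns}
Let $f:\bR^N\to\bR^M$ be a polynomial map with rational coefficients, and let $p,q\in\bR^N$ satisfy $f(p)=f(q)$. If $p$ is generic, then $df_p$ and $df_q$ have the same column space.
\end{prop}

\begin{proof}
Let $u\in\bR^N$. Starting from the zero derivation on $\bQ$, use Lemma \ref{lem:extend} to adjoin the coordinates of $p$, and then those of $q$, one at a time. Each coordinate of $p$ is transcendental over the field generated by the earlier ones, so we can obtain a derivation $D$ on $\bQ(p,q)$ with $Dp=u$. By (\ref{eq:chain}),
\[
df_p\,u=D(f(p))=D(f(q))=df_q\,Dq.
\]
Thus the column space of $df_p$ is contained in that of $df_q$. A minor of $df$ which vanishes at the generic point $p$ is the zero polynomial, so $\rank df_q\leq\rank df_p$. The two spaces are therefore equal.
\end{proof}

\section{Global rigidity on cylinders and ellipsoids}\label{sec:main}

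\begin{thm}[Jackson and Nixon \cite{JN}]\label{thm:main}
Let $S\in\{\Y,\E\}$, let $p\in\bR^{3n}$ be generic, and let $(\omega,\lambda)$ be an equilibrium stress for $(G,p)$ on $S^p$.
\begin{enumerate}
\item[(a)] Every framework $(G,q)$ on $S^p$ which is equivalent to $(G,p)$ has $(\omega,\lambda)$ as an equilibrium stress.
\item[(b)] If $\rank\Omega_S(\omega,\lambda)=3n-\mu$, then $(G,p)$ is globally rigid on $S^p$, unless $S=\Y$ and $G$ consists of two isolated vertices.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(G,q)$ be on $S^p$ and equivalent to $(G,p)$, so that $F(q)=F(p)$. By Proposition \ref{prop:columns}, $(\omega,\lambda)\,dF_p=0$ implies $(\omega,\lambda)\,dF_q=0$. This proves (a).

Part (b) is trivial for complete graphs. The only other graph with $n\leq2$ consists of two isolated vertices. For this graph (\ref{eq:stress}) gives $\lambda=0$, so the rank hypothesis reads $0=6-\mu$ and we are in the excluded case. We may therefore assume that $n\geq3$.

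Let $x,y,z$ and $\hat x,\hat y,\hat z$ be the coordinate vectors of $p$ and $q$, respectively. We multiply vectors in $\bR^n$ entry by entry, and count $\one$ as a monomial. Then
\begin{equation}\label{eq:indep}
\text{any three distinct monomials in $x,y,z$ are linearly independent over $\bR$.}
\end{equation}
Indeed, the determinant formed by their first three entries is a signed sum of six distinct monomials in the coordinates of $p$, and is nonzero because $p$ is generic.

The rank hypothesis says that the nullities of the three blocks of $\Omega_S(\omega,\lambda)$ add up to $\mu$.

\medskip
\noindent\textbf{Case 1}: $S=\Y$. The kernels of the first two blocks contain $x,y$, and the kernel of the third contains $z,\one$. Both pairs are independent and $\mu=6$, so they span these kernels. By (a), there are $a,b,c,d,e,t\in\bR$ with
\[
\hat x=ax+by,\qquad \hat y=cx+dy,\qquad \hat z=ez+t\one.
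\]
Since $(G,q)$ is on $S^p$, we have $\hat x^2+\hat y^2=x^2+y^2$, that is,
\[
(a^2+c^2-1)\,x^2+2(ab+cd)\,xy+(b^2+d^2-1)\,y^2=0.
\]
All three coefficients vanish by (\ref{eq:indep}). So $\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ is orthogonal, and
\begin{equation}\label{eq:diff}
\|q_i-q_j\|^2-\|p_i-p_j\|^2=(e^2-1)(z_i-z_j)^2\qquad\text{for all }i,j.
\end{equation}
As $\rank\Omega=n-2>0$, the graph has an edge $v_iv_j$. For this edge the left side of (\ref{eq:diff}) is zero and $z_i\neq z_j$, so $e^2=1$. Now (\ref{eq:diff}) shows that $(G,q)$ is congruent to $(G,p)$.

\medskip
\noindent\textbf{Case 2}: $S=\E$. The kernels of the three blocks contain the nonzero vectors $x$, $y$ and $z$, respectively, and are spanned by them because $\mu=3$. By (a), we have $\hat x=ax$, $\hat y=by$ and $\hat z=cz$ for some $a,b,c\in\bR$. Since $(G,q)$ is on $S^p$,
\[
(a^2-1)\,x^2+\alpha(b^2-1)\,y^2+\beta(c^2-1)\,z^2=0.
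\]
By (\ref{eq:indep}), $a^2=b^2=c^2=1$, and again $(G,q)$ is congruent to $(G,p)$.
\end{proof}

\section{Closing remarks}\label{sec:closing}

\noindent 1. The exception in Theorem \ref{thm:main}(b) cannot be removed. For two isolated vertices on cylinders, the zero stress has a stress matrix of rank $0=3n-6$, yet sliding one vertex parallel to the axis changes its distance from the other. This case is not excluded in the statement of \cite[Theorem 5.2]{JN}, but the proof there appeals to a lemma which assumes $n\geq5$. Theorem \ref{thm:main} covers every other case of that statement.

\medskip
\noindent 2. The genericity of $p$ in $\bR^{3n}$ is what allows us to prescribe all of $Dp$ in Proposition \ref{prop:columns}. As in \cite[Theorem 5.2]{JN}, it forces the parameters $k(p_i)$ of the surfaces to be algebraically independent. We make no claim about the more general \cite[Conjecture 4.9]{JN}, which allows arbitrary parameters and also includes cones.

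\end{document}
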